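\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pt}{\operatorname{Pt}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}

\title[The obstruction to symplectic stability]{The obstruction to homology stability for symplectic groups}
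\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first obstruction to integral homology stability for the symplectic groups of an infinite field: it is a scissors congruence group of polytopes in symplectic space. We show that it detects multiple polylogarithms as well as Milnor-Witt $K$-theory. We also show that the known stability range is optimal in every rank for global fields and for all fields that are not algebraic over a finite or global field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the first degree in which homology stability for symplectic groups can fail. We write $\Sp_{2n}(R)$ for the isometry group of the standard alternating form on $R^{2n}$. Adding a hyperbolic plane gives inclusions $\Sp_{2n-2}(R)\subset \Sp_{2n}(R)$. Homology is integral unless coefficients are displayed.

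For a commutative local ring $R$ with infinite residue field, Schlichting \cite{S22} proved that $H_d(\Sp_{2n}R,\Sp_{2n-2}R)=0$ for $d<2n$, doubling the ranges of Essert \cite{Es} and Sprehn-Wahl \cite{SW}. The obstruction to further stability is therefore
$$A_n(R)=H_{2n}(\Sp_{2n}(R),\Sp_{2n-2}(R)).$$
We determine this group for every infinite field $F$.

Let $V$ be an $F$-vector space of dimension $m$. Its {\em polytope group} $\Pt(V)$ \cite{Du} is generated by simplices $[v_0,\dots,v_m]$, $v_i\in V$. A simplex is zero if its vertices lie in an affine hyperplane, and $\sum_i(-1)^i[v_0,\dots,\hat v_i,\dots,v_{m+1}]=0$. The cartesian product of simplices, triangulated by shuffles, defines $\times:\Pt(U)\otimes\Pt(U')\to\Pt(U\oplus U')$. Let
$$L(V)\subset \Pt(V)$$
be the subgroup generated by the simplices for which no proper face has the origin in its affine span. These subgroups are preserved by $\times$ (Lemma \ref{lem:L}). Our main result is proved as Theorem \ref{thm:mainText} below.

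\begin{theorem}\label{thm:main}
Let $F$ be an infinite field, $n\geq 1$, and $V=F^{2n}$. Then $A_n(F)$ is isomorphic to the quotient of $L(V)$ by the following relations.
\begin{enumerate}
\item $gx=x$ for $g\in \Sp(V)$ and $x\in L(V)$.
\item $(ax)\times y=x\times y$ for every orthogonal decomposition $V=U\perp U'$, with $U'=0$ allowed, and all $x\in L(U)$, $y\in L(U')$, $a\in F^*$. Here $ax$ is the dilation of $x$ by $a$.
\end{enumerate}
\end{theorem}

For general linear groups the corresponding obstruction is Milnor $K$-theory \cite{NS}, and for special linear groups it is Milnor-Witt $K$-theory \cite{HT}, \cite{S17}. In the symplectic case, Schlichting \cite[Theorem 1.2]{S22} constructed a surjection
$$\eps:A_n(R)\twoheadrightarrow K^{MW}_{2n}(R).$$
It is bijective for $n=1$. Using work of Hutchinson and Wendt \cite{HW}, he observed that it is not injective for $n=2$ and many finitely generated fields. To our knowledge, no description of $A_n$ was available for any $n\geq2$.

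Our second result shows how large the kernel of $\eps$ can be. For an infinite field $k$, let
$$\mathcal G_m(k)=H^{E_\infty}_{m,2m-1}\Big(\coprod_{r\geq0}B\GL_r(k);\Q\Big).$$
These groups form the Goncharov Lie coalgebra of Kupers, Rudenko and Sierra \cite{KRS}, a symbolic model for multiple polylogarithms. In particular, $\mathcal G_1(k)=k^*\otimes \Q$, and $\mathcal G_2(k)$ is the rational pre-Bloch group. Let $\mathcal H_n(k)$ be the part of weight $n$ of the polynomial algebra $\Sym(\bigoplus_m\mathcal G_m(k))$, where $\mathcal G_m$ has weight $m$. The following is Theorem \ref{thm:resText}.

\begin{theorem}\label{thm:res}
Let $F$ be a discretely valued field whose valuation ring contains an infinite field $k$ mapping isomorphically to the residue field, for instance $F=k(t)$ or $k((t))$. For every $n\geq 2$ there is a surjection
$$(\eps,\partial):A_n(F)\otimes\Q\twoheadrightarrow \big(K^{MW}_{2n}(F)\otimes \Q\big)\oplus \mathcal H_n(k).$$
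\end{theorem}

The case $n=2$ should be compared with Hutchinson's maps from $H_3(\SL_2F)$ to pre-Bloch groups of residue fields \cite{Hu}.

The stability range of \cite{S22} was known to be optimal when $K^{MW}_{2n}(F)\neq0$. In Section \ref{sec:optimal} we show that it is optimal in much greater generality.

\begin{theorem}\label{thm:opt}
Let $F$ be an infinite field and $n\geq2$.
\begin{enumerate}
\item Assume that $F$ is a global field, or that $F$ is not algebraic over a finite or global field. Then $H_{2n}(\Sp_{2n-2}F)\to H_{2n}(\Sp_{2n}F)$ is not surjective, and $\eps$ is not injective.
\item The map $\eps\otimes\Q$ is an isomorphism if and only if $F$ is algebraic over a finite or global field.
\end{enumerate}
\end{theorem}

Part (1) covers all finitely generated infinite fields and all local fields, including $\mathbb C$.

Three questions remain open here. We do not know the kernel of $(\eps,\partial)$. We do not know whether Theorem \ref{thm:main} extends to local rings. We also do not decide integral optimality for infinite algebraic extensions of global fields.
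\vspace{1ex}

Here is the idea of the proof of Theorem \ref{thm:main}. The group $L(V)$ is the top homology of the complex of affine subspaces missing the origin, which Lusztig \cite{Lu} studied over finite fields. The homotopy orbits of the suspensions of these complexes form an $E_\infty$-algebra $\bM$ on which $F^*$ acts by dilations. We show that $\bM$ is built from the relative homology of symplectic groups by adjoining pieces of positive weight and pieces of negative weight. Products of such pieces can have weight zero, so taking coinvariants of the homology groups does not remove them. Taking homotopy orbits {\em in the category of $E_\infty$-algebras} does, and this is the origin of relation (2).

Our weights are a variant of the quasi-linear modules of \cite{S22}, which go back to \cite{NS}. The use of $E_\infty$-algebras follows Galatius, Kupers and Randal-Williams \cite{GKRW1}, \cite{GKRW2}. Along the way we obtain a short new proof of Schlichting's stability theorem for fields.

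\section{Positive and negative modules}

In this section we set up the weight arguments. Throughout, $F$ is an infinite field.

For $a_0,\dots,a_r\in F$ and $J\subset\{0,\dots,r\}$, put $a_J=\sum_{j\in J}a_j$. A map $f$ from $F$ to an abelian group is {\em polynomial of degree $\leq r$} if $\sum_J(-1)^{|J|}f(a_J)=0$ for all $a_0,\dots,a_r$. Degrees add under bilinear products and multiply under composition \cite{EM}. Write $\langle a\rangle\in\Z[F^*]$ for the element given by $a\in F^*$, and put $\langle0\rangle=0$. Let $I_r\subset \Z[F^*]$ be the ideal generated by all $\sum_J(-1)^{|J|}\langle a_J\rangle$. Thus $I_r$ annihilates a module if and only if the action of $\langle a\rangle$ is polynomial in $a$ of degree $\leq r$.

\begin{definition}
A $\Z[F^*]$-module is {\em positive} if it is annihilated by a power of some $I_r$. It is {\em negative} if it becomes positive when the action is composed with $a\mapsto a^{-1}$. A bounded below complex is positive or negative if all its homology groups are.
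\end{definition}

The following lemma also holds with the two signs interchanged.

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item Positive modules are closed under subquotients and extensions, under $\otimes$ and $\operatorname{Tor}$ with positive or trivial modules, and under $H_p(G;-)$ for an action of a group $G$ commuting with $F^*$.
\item A positive module $M$ is annihilated by an element of augmentation $1$. Hence $H_*(F^*;M)=0$, and there are no non-zero maps in either direction between $M$ and a trivial module.
\item A module that is both positive and negative is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter by powers of $I_r$, and use that products of polynomial maps are polynomial.

(2) As $F$ is infinite, we can choose $a_0,\dots,a_r$ with $a_J\neq0$ for all $J\neq\emptyset$. Then $-\sum_J(-1)^{|J|}\langle a_J\rangle\in I_r$ has augmentation $1$. Take a power of this element.

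(3) Otherwise there is a maximal ideal whose residue field $\Lambda$ is both positive and negative. Let $\chi:F^*\to\Lambda^*$ be the associated character. Then $\chi$ and $\chi^{-1}$, both extended by zero, are polynomial maps on $F$, and so is their product. This says that the trivial module $\Lambda$ is positive, contradicting (2).
\end{proof}

Let $S=N\rtimes Z$ be a group, where $N$ is a central extension $1\to B\to N\to A\to1$ of $F$-vector spaces. We call $(N,Z)$ a {\em contracted pair} if $F^*$ acts on $S$, fixing $Z$ pointwise and preserving $N$ and $B$, such that $a\in F^*$ induces multiplication by $a$ on $A$ and by $a^2$ on $B$. The next lemma is a form of \cite[Theorem 1.11]{NS} and \cite[Proposition 5.3]{S22}.

\begin{lemma}\label{lem:contracted}
Let $(N,Z)$ be a contracted pair, and let $M$ be a $Z$-module on which $N$ and $F^*$ act trivially. Then $H_d(S,Z;M)$ is annihilated by a power of $I_{2d}$, with exponent depending only on $d$. It is zero if $F^*$ acts on $S$ through conjugation by elements of $Z$ that act trivially on $M$.
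\end{lemma}

\begin{proof}
By the Hochschild-Serre spectral sequences, $H_d(S,Z;M)$ has a filtration of bounded length by subquotients of the groups $H_p(Z;H_q(N;M))$ with $1\leq q\leq d$. Likewise, $H_q(N;M)$ has a filtration of bounded length by subquotients of the groups $H_i(A;H_j(B;M))$ with $i+j=q$. By the K\"unneth theorem, $H_i(-;M)$ is a polynomial functor of degree $\leq i$ on abelian groups. So the action of $a$ on the last groups extends to a polynomial map of degree $\leq i+2j$ on $F$. This map vanishes at $0$ because $q\geq1$. This proves the first claim. Under the last hypothesis, $F^*$ acts trivially on $H_d(S,Z;M)\subset H_d(S;M)$, and Lemma \ref{lem:pos}(2) applies.
\end{proof}

\begin{example}\label{ex:parabolic}
Let $(V,\omega)$ be a symplectic space, and let $E,E'\subset V$ be isotropic subspaces put in duality by $\omega$. Set $V_0=(E\oplus E')^\perp$. The stabiliser of $E$ is $N_E\rtimes(\GL(E)\times\Sp(V_0))$. Here $N_E$ is a central extension of $\Hom(V_0,E)$ by the space of symmetric maps $E'\to E$. An element over $\psi\in\Hom(V_0,E)$ acts on $E^\perp=V_0\oplus E$ by $v+e\mapsto v+e+\psi(v)$.

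Let $d_a\in\Sp(V)$ act as $a,1,a^{-1}$ on $E,V_0,E'$. Conjugation by the $d_a$ makes $(N_E,Z)$ a contracted pair for every subgroup $Z\subset\GL(E)\times\Sp(V_0)$. If $\dim V=2n$ and $E=Fe$ is a line, we write $\Sp_{2n-1}=N_E\rtimes\Sp(V_0)$ for the stabiliser of the vector $e$, as in \cite{S22}.
\end{example}

\begin{lemma}\label{lem:odd}
Let $a\in F^*$ act by conjugation with $d_a$. Then there is an equivariant decomposition
$$H_d(\Sp_{2n},\Sp_{2n-1})\cong H_d(\Sp_{2n},\Sp_{2n-2})\oplus H_{d-1}(\Sp_{2n-1},\Sp_{2n-2}),$$
in which the first summand is trivial and the second is positive.
\end{lemma}

\begin{proof}
The second summand is positive by Lemma \ref{lem:contracted}. The group $\SL_2(F)=\Sp(E\oplus E')$ contains the $d_a$ and centralises $\Sp_{2n-2}$, so it acts on $H_d(\Sp_{2n},\Sp_{2n-2})$. By the exact sequence of the pair, it acts trivially on a submodule and on the quotient by that submodule. It therefore acts through an abelian group. Being perfect, it acts trivially. By Lemma \ref{lem:pos}(2), the exact sequence of the triple breaks into short exact sequences, and an element of augmentation $1$ annihilating the quotient splits them.
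\end{proof}

\section{Polytope complexes}

The goal of this section is Proposition \ref{prop:P}, on the homology of symplectic groups with coefficients in polytope groups.

For an affine space $X$ over $F$, let $C(X)$ be the simplicial abelian group with $C(X)_p=\Z[X^{p+1}]$. It is quasi-isomorphic to $\Z$. The {\em span} of a tuple of points always means its affine span. Let $C^\flat(X)\subset C(X)$ be generated by the tuples that do not span $X$, and put
$$P(X)=C(X)/C^\flat(X).$$
This complex is zero in degrees below $\dim X$, and its homology in degree $\dim X$ is $\Pt(X)$. Tensor products of simplicial abelian groups are taken degreewise. By the Eilenberg-Zilber theorem they compute the tensor products of the associated complexes.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item For a vector space $U\neq0$, there is an isomorphism $P(U)\simeq\bigoplus_HP(H)[1]$ in the derived category of $\GL(U)$-modules, where $H$ runs through the affine hyperplanes missing $0$. Consequently, $P(X)$ has homology only in degree $\dim X$, and $\Pt(X)$ is free abelian.
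\item Let $\ell$ be a line of translations of $X$, and let $C^\ell(X)$ be the quotient of $C(X)$ by the tuples whose image does not span $X/\ell$. Then $C^\ell(X)\to P(X/\ell)$ is a quasi-isomorphism, and there is an exact sequence
$$0\to\bigoplus_YP(Y)\to C^\ell(X)\to P(X)\to0,$$
where $Y$ runs through the affine hyperplanes mapping bijectively to $X/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C'\subset C^\flat(U)$ be generated by the tuples lying in a proper linear subspace. Coning with $0$ shows that $C(U)/C'$ is acyclic, and $C^\flat(U)/C'=\bigoplus_HP(H)$. The last assertion follows by induction on $\dim X$.

(2) A section of $X\to X/\ell$ gives a homotopy inverse, since the usual prism homotopy does not change the span of the image of a tuple. The exact sequence is obtained by sorting tuples according to their span.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $X=\bar X\times E$, where $\bar X$ is an affine space and $E\neq0$ is a vector space. Let $(N,Z)$ be a contracted pair, and suppose that $S\rtimes F^*$ acts on $X$ as follows.
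\begin{enumerate}
\item An element $a\in F^*$ acts by $(x,e)\mapsto(x,ae)$.
\item Each element of $Z$ acts as the product of an affine map of $\bar X$ and a linear map of $E$.
\item The group $N$ acts through a linear surjection from $A$ to the space of affine maps $\psi:\bar X\to E$, where $\psi$ acts by $(x,e)\mapsto(x,e+\psi(x))$.
\end{enumerate}
Then $H_*(S;P(X))$ is positive in each degree.
\end{lemma}

\begin{proof}
Let $T$ be the poset of non-empty proper affine subspaces of $X$. The double complex $\bigoplus_{Y_0<\dots<Y_p}C(Y_0)$ is quasi-isomorphic both to $C^\flat(X)$ and to the chains on $T$. So $P(X)\simeq\tilde C_*(T)[1]$ equivariantly.

Let $T'\subset T$ consist of the subspaces $\bar Y\times E_1$ with $E_1\subset E$ linear. The inclusions $\bar Y\times E_1\supset\bar Y\times0\subset\bar X\times0$ show that $T'$ is contractible. There is a retraction $r:T\to T'$, equivariant for $S\to Z$. It sends $Y$ to the product of its image in $\bar X$ and the intersection of its direction with $E$.

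Every chain $Y_0<\dots<Y_p$ in $T$ is $N$-conjugate to its image under $r$. To see this, choose affine sections $\bar Y_i\to Y_i$, each extending the previous one. Extend the last to a section $\bar X\to X$, which is the graph of some $\psi$, and apply $-\psi$. It follows that $Z$-orbits of chains in $T'$ correspond bijectively to $S$-orbits of chains in $T$.

A chain $c=(\bar Y_i\times E_i)_i$ in $T'$, possibly empty, is fixed by $F^*$. Its stabiliser in $S$ is $S_c=N_c\rtimes Z_c$, where $N_c$ is defined by the linear conditions $\psi(\bar Y_i)\subset E_i$. Thus $(N_c,Z_c)$ is a contracted pair. By Shapiro's lemma, the cone of
$$C_*(Z;\tilde C_*(T'))\to C_*(S;\tilde C_*(T))$$
has a finite filtration whose quotients are sums of shifts of the complexes $C_*(S_c,Z_c)$. These sums are positive by the uniform bound in Lemma \ref{lem:contracted}. The source of the map is acyclic, so the target is positive.
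\end{proof}

For a symplectic space $V$ of dimension $2n$, put
$$\Pi_n=C_*(\Sp(V);P(V)).$$
The group $F^*$ acts on this complex through scalar multiplication on $V$. For a subspace $W\subset V$, we write $\rad W=W\cap W^\perp$, and $\Sp(V)_W$ for the stabiliser of $W$.

\begin{proposition}\label{prop:P}
\begin{enumerate}
\item If $\dim\rad W\geq2$, then $H_*(\Sp(V)_W;P(W))=0$.
\item The complex $\Pi_n$ is positive for $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:cone}(1), it suffices to show that $H_*(S;P(H))=0$, where $H\subset W$ is an affine hyperplane missing $0$ and $S$ is its stabiliser in $\Sp(V)$. Let $E$ be the intersection of the direction of $H$ with $\rad W$. Then $E$ is non-zero, isotropic and $S$-invariant, and $H\subset E^\perp$.

In the notation of Example \ref{ex:parabolic}, we have $H=\bar H\times E$ with $\bar H=H\cap V_0$. The group $S$ contains $N_E$ and all $d_a$, so $S=N_E\rtimes Z$ for some $Z\subset\GL(E)\times\Sp(V_0)$. Since $0\notin\bar H$, every affine map $\bar H\to E$ extends to a linear map on $V_0$. By Lemma \ref{lem:shear}, the homology is positive for the action of the $d_a$. This action is inner, hence trivial, so the homology is zero.

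(2) Use Example \ref{ex:parabolic} with $E=Fe$ and $E'=Fe'$, and put $H=e'+e^\perp$. The group $\Sp(V)$ is transitive on affine hyperplanes missing $0$, and the stabiliser of $H$ is $\Sp_{2n-1}$. Hence $\Pi_n\simeq C_*(\Sp_{2n-1};P(H))[1]$. On homology, the scalar $a$ acts as $a\,d_a$ does. This map preserves $H$, and acts by the dilation $a$ on $e'+V_0$ and on $H/E\cong V_0$.

The group $N_E$ acts on $H/E$ through all translations. It is simply transitive on the hyperplanes of $H$ that map bijectively to $H/E$, one of which is $e'+V_0$. So Lemma \ref{lem:cone}(2) gives an equivariant exact sequence
$$\cdots\to H_d(\Pi_{n-1})\to H_d(\Sp_{2n-1};P(H/E))\to H_{d+1}(\Pi_n)\to H_{d-1}(\Pi_{n-1})\to\cdots.$$
For $n=1$, this identifies $H_{d+1}(\Pi_1)$ with $H_d(\Sp_1,\Sp_0)$, which is positive by Lemma \ref{lem:contracted}. For $n\geq2$, the groups $H_d(\Sp_{2n-1};P(H/E))$ are positive by Lemma \ref{lem:shear} with $\bar X$ a point. We conclude by induction.
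\end{proof}

\section{The algebra $\bM$ and its filtration}

We now introduce the algebra $\bM$, compute the quotients of its filtration, and deduce the stability range.

For a symplectic space $V$ of dimension $2n$, let $D(V)\subset C(V)$ be generated by the tuples whose span misses $0$. Put
$$M(V)=C(V)/D(V).$$
This has a basis of tuples whose span is a linear subspace. Filtering by the dimension of the span, we obtain the quotients $P(W)$ for linear subspaces $W\subset V$. If the span of a tuple in $U\oplus U'$ contains $0$, then so do the spans of both projections. Hence $C(U)\otimes C(U')=C(U\oplus U')$ induces maps
\begin{equation}\label{eqn:prod}
M(U)\otimes M(U')\to M(U\perp U'),
\end{equation}
which make $M$ a lax symmetric monoidal functor.

\begin{lemma}\label{lem:L}
The complex $M(V)$ has homology only in degree $2n$. The map $M(V)\to P(V)$ identifies this homology with $L(V)$, and identifies (\ref{eqn:prod}) with the cartesian product.
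\end{lemma}

\begin{proof}
We may assume $n\geq1$. Call a tuple {\em admissible} if every subtuple with at most $2n$ entries has span missing $0$. Admissible tuples generate a subcomplex $C^{\rm ad}\supset D(V)$. Given finitely many admissible tuples, choose a vector outside all linear subspaces generated by at most $2n-1$ of their entries. Coning with this vector preserves admissibility, so $C^{\rm ad}\simeq\Z$.

Hence $M(V)\simeq C^{\rm ad}/D(V)$. This complex is zero below degree $2n$, so its homology in degree $2n$ is generated by admissible simplices. By Lemma \ref{lem:cone}(1), the kernel of $M(V)\to P(V)$ has no homology in degrees $\geq2n$. This proves the first two claims. The last holds because the Eilenberg-Zilber map is given by shuffles.
\end{proof}

Let $M^j(V)\subset M(V)$ be generated by the tuples whose span $W$ satisfies $\dim(W/\rad W)\leq2j$. The product (\ref{eqn:prod}) sends $M^i\otimes M^j$ to $M^{i+j}$. Put
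$$\bM_n=C_*(\Sp_{2n};M(F^{2n})),\qquad\bM^j_n=C_*(\Sp_{2n};M^j(F^{2n})).$$
We call $n$ the {\em genus}. Taking homotopy orbits is left Kan extension from the groupoid of symplectic spaces to $\mathbb N$, and this is symmetric monoidal for Day convolution; see \cite{GKRW1}. Thus $\bM^0\to\bM$ is a map of genus-graded $E_\infty$-algebras over $\Z$, and the $\bM^j$ are $\bM^0$-modules. Scalar multiplication gives an action of $F^*$ on all of this structure. Note that $\bM_0\simeq\Z$, $\bM^n_n=\bM_n$ and $\gr^n\bM_n=\Pi_n$.

\begin{lemma}\label{lem:M0}
For $n\geq1$, the $F^*$-module $H_d(\bM^0_n)$ is the direct sum of the trivial module $H_d(\Sp_{2n},\Sp_{2n-2})$ and a negative module.
\end{lemma}

\begin{proof}
The complex $M^0(V)$ is filtered with quotients $P(I)$, for isotropic subspaces $I\subset V$. By Proposition \ref{prop:P}(1), those with $\dim I\geq2$ do not contribute to $H_*(\bM^0_n)$. The remaining subcomplex is the quotient of the complex of tuples lying on a line through $0$, which is quasi-isomorphic to $\Z$, by the constant tuples at non-zero vectors. It is therefore the cone of $\Z[V-0]\to\Z$.

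By Shapiro's lemma, $H_d(\bM^0_n)=H_d(\Sp_{2n},\Sp_{2n-1})$. Since $a\,d_a^{-1}$ fixes $e$, the scalar $a$ acts as conjugation by $d_a^{-1}$. Now apply Lemma \ref{lem:odd}.
\end{proof}

\begin{proposition}\label{prop:gr}
For $0\leq j\leq n$, multiplication induces a quasi-isomorphism
$$\Pi_j\otimes\bM^0_{n-j}\stackrel{\simeq}{\longrightarrow}\gr^j\bM_n.$$
\end{proposition}

\begin{proof}
The map is obtained by taking homotopy orbits in
$$\bigoplus_UP(U)\otimes M^0(U^\perp)\to\gr^jM(V),$$
where $U$ runs through the non-degenerate subspaces of dimension $2j$. Filter the source by the dimension of the span in the second factor. Filter the target by the dimension of the radical of the span. By Witt's theorem and Shapiro's lemma, we have to show that
\begin{equation}\label{eqn:UI}
H_*(\Sp(V)_{U,I};P(U)\otimes P(I))\to H_*(\Sp(V)_W;P(W))
\end{equation}
is an isomorphism. Here $I\subset U^\perp$ is isotropic, $W=U\oplus I$, and $\Sp(V)_{U,I}=\Sp(U)\times\Sp(U^\perp)_I$.

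If $I=0$, the map is the identity. If $\dim I\geq2$, both sides vanish by Proposition \ref{prop:P}(1) and the K\"unneth theorem. So let $I$ be a line. We have $P(U)\otimes C(I)=C^I(W)$, and Lemma \ref{lem:cone}(2) gives a map of short exact sequences
$$\begin{array}{ccccc}
\bigoplus_{y\in I}P(U+y)&\longrightarrow&C^I(W)&\longrightarrow&P(U)\otimes P(I)\\
\downarrow&&\|&&\downarrow\\
\bigoplus_YP(Y)&\longrightarrow&C^I(W)&\longrightarrow&P(W).
\end{array}$$
We take the homology of $\Sp(V)_{U,I}$ in the top row and of $\Sp(V)_W$ in the bottom row.

In the left column, each index set has two orbits, represented by $U$ and by $U+y$ for one $y\neq0$. The stabilisers in the two groups agree. So this column induces an isomorphism.

In the middle column, the coefficients are quasi-isomorphic to $\Pt(W/I)[2j]$. Apply Example \ref{ex:parabolic} with $E=I$ and $E'\subset U^\perp$. Each of the two groups has the form $N\rtimes Z$ for a contracted pair, with the same subgroup
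$$Z=\GL(I)\times\Sp(U)\times\Sp(V_0\cap U^\perp).$$
Both the groups $N$ and the elements $d_a\in Z$ act trivially on $W/I$. By Lemma \ref{lem:contracted}, both homologies agree with that of $Z$. The five lemma now shows that (\ref{eqn:UI}) is an isomorphism.
\end{proof}

Call a genus-graded complex $\mathbf B$ {\em connective} if $H_d(\mathbf B_n)=0$ for $d<2n$. By Lemma \ref{lem:L}, $\bM$ is connective, and so is $\Pi=(\Pi_n)_n$. The second statement below is the field case of \cite[Theorem 1.1]{S22}.

\begin{theorem}\label{thm:stab}
The algebra $\bM^0$ is connective. In particular, $H_d(\Sp_{2n}F,\Sp_{2n-2}F)=0$ for $d<2n$.
\end{theorem}

\begin{proof}
Let $n\geq1$, assume the claim in genus $<n$, and let $1\leq j<n$. By Proposition \ref{prop:gr}, $\gr^j\bM_n$ has no homology below degree $2n$, and
$$H_{2n}(\gr^j\bM_n)=H_{2j}(\Pi_j)\otimes H_{2n-2j}(\bM^0_{n-j}).$$
Similarly, no $\gr^i\bM_j$ has homology below degree $2j$, so $H_{2j}(\bM_j)\to H_{2j}(\Pi_j)$ is onto. Multiplying by $\bM^0_{n-j}$, we see that $H_{2n}(\bM^j_n)\to H_{2n}(\gr^j\bM_n)$ is onto.

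It follows that $H_d(\bM^0_n)\to H_d(\bM^{n-1}_n)$ is injective for $d<2n$. As $H_d(\bM_n)=0$, the target is a quotient of $H_{d+1}(\Pi_n)$. So $H_d(\bM^0_n)$ is positive, by Proposition \ref{prop:P}(2). It is then zero by Lemmas \ref{lem:M0} and \ref{lem:pos}.
\end{proof}

\begin{remark}
Let $\Lambda=\Z[1/p]$ if $F$ has characteristic $p>0$, and let $\Lambda=\Z/m$ with $m\geq1$ if $F$ has characteristic $0$. A polynomial map from $F$ to a field of different characteristic is constant. So every prime ideal containing $I_r$ has the same residue characteristic as $F$, and $-\otimes^{L}\Lambda$ annihilates positive and negative complexes. Lemma \ref{lem:M0} and Proposition \ref{prop:gr} then identify the relative homology in {\em all} degrees:
$$H_d(\Sp_{2n}F,\Sp_{2n-2}F;\Lambda)\cong H_{d-2n}(\Sp_{2n}F;L(F^{2n})\otimes\Lambda).$$
\end{remark}

\section{The obstruction group}

The goal of this section is to prove Theorem \ref{thm:main}. We work in the $\infty$-category of genus-graded $E_\infty$-algebras over $\Z$, and refer to \cite{Lur} for its formal properties.

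For such an algebra $\mathbf B$ with an action of $F^*$, let $\Phi(\mathbf B)$ be the colimit over $BF^*$, formed in $E_\infty$-algebras. The functor $\Phi$ is left adjoint to the functor giving an algebra the trivial action. So it preserves colimits, in particular relative tensor products. On free algebras it is given by $\Phi(\Sym X)=\Sym(X_{hF^*})$, as one sees by comparing right adjoints.

\begin{proposition}\label{prop:Phi}
The map $\Phi(\bM^0)\to\Phi(\bM)$ is an equivalence.
\end{proposition}

\begin{proof}
Projection to genus zero is an equivariant augmentation $\bM^0\to\Z$. Put $\mathbf B=\bM\otimes_{\bM^0}\Z$. By Proposition \ref{prop:gr}, the $\bM^0$-module $\gr^j\bM$ is free on $\Pi_j$, placed in genus $j$. Hence $\mathbf B_n\simeq\Pi_n$, and this is positive for $n\geq1$.

The monadic resolution writes $\mathbf B$ as the realisation of a simplicial object of free algebras $\Sym X_i$. Here $X_0=\mathbf B_{>0}$ and $X_{i+1}=(\Sym X_i)_{>0}$. In each genus, $X_i$ is obtained from the $\Pi_n$ with $n\geq1$ by finite sums, tensor products and homotopy orbits under symmetric groups. By Lemma \ref{lem:pos}, it is positive and $(X_i)_{hF^*}=0$. Therefore
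$$\Phi(\bM)\otimes_{\Phi(\bM^0)}\Z\simeq\Phi(\mathbf B)\simeq\Z.$$
So the cone of $\Phi(\bM^0)\to\Phi(\bM)$ is a $\Phi(\bM^0)$-module annihilated by $-\otimes_{\Phi(\bM^0)}\Z$. The algebra $\Phi(\bM^0)$ is $\Z$ in genus zero, so this tensor product does not change the lowest non-zero genus of a module. Hence the cone is zero.
\end{proof}

For a connective algebra $\mathbf B$, write $\pi(\mathbf B)=\bigoplus_nH_{2n}(\mathbf B_n)$. This is a commutative graded ring. For a ring $R$ with an action of $F^*$, let $J(R)$ be the ideal generated by all $ax-x$ with $a\in F^*$ and $x\in R$.

\begin{theorem}\label{thm:mainText}
For every infinite field $F$ and every $n\geq1$, the natural map
$$A_n(F)\to H_{2n}(\bM_n)=L(F^{2n})_{\Sp_{2n}(F)}$$
induces an isomorphism from $A_n(F)$ to the genus $n$ part of $\pi(\bM)/J(\pi(\bM))$. This is the group presented in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
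The connective objects define a $t$-structure compatible with tensor products, whose heart is the category of graded abelian groups. Thus connective algebras are closed under colimits, and the truncation $\pi$ is a left adjoint from connective algebras to commutative graded rings. It follows that
$$\pi(\Phi\mathbf B)=\pi(\mathbf B)/J(\pi(\mathbf B))$$
for connective $\mathbf B$. By Theorem \ref{thm:stab} and Proposition \ref{prop:Phi}, we obtain an isomorphism
$$\pi(\bM^0)/J(\pi(\bM^0))\stackrel{\cong}{\longrightarrow}\pi(\bM)/J(\pi(\bM)).$$

By Lemma \ref{lem:M0}, we have $\pi(\bM^0)=A\oplus O$. Here $A=\Z\oplus\bigoplus_{n\geq1}A_n(F)$ is a trivial module, and $O$ is negative in each genus. In each genus, $O\cdot\pi(\bM^0)$ is negative by Lemma \ref{lem:pos}(1), so it projects to zero in $A$. Thus $O$ is an ideal. It contains all $ax-x$. Conversely, $O$ is generated by such elements because $H_0(F^*;O)=0$. Hence $J(\pi(\bM^0))=O$, and the left hand side is $A$.

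Finally, Lemma \ref{lem:L} shows that $\pi(\bM)$ is the sum of the coinvariants $L(F^{2n})_{\Sp_{2n}(F)}$, with multiplication given by the cartesian product. The genus $n$ part of $J(\pi(\bM))$ is therefore generated by the elements $(ax-x)\times y$ of Theorem \ref{thm:main}(2).
\end{proof}

\begin{remark}
A non-degenerate generating simplex of $L(F^{2n})$ is determined, up to $\Sp_{2n}(F)$, by its Gram matrix. So $A_n(F)$ is generated by the alternating matrices of size $2n+1$ whose kernel is spanned by a vector with non-zero entries of sum $1$.
\end{remark}

\section{Residues and polylogarithms}

In this section we prove Theorem \ref{thm:res}. The method is to restrict a residue map on the affine building to Levi subgroups; for $\SL_2$, compare \cite{Kn}.

Let $F$ have a discrete valuation with ring $\cO$, uniformiser $t$ and infinite residue field $k$. We recall the building $\Delta_n$ of $\Sp_{2n}(F)$; see \cite{AN}. Its vertices are the lattices $\Gamma$ with $t\Gamma^\#\subset\Gamma\subset\Gamma^\#$, where $\Gamma^\#$ is the dual lattice. The {\em type} of $\Gamma$ is $\frac12\dim_k\Gamma^\#/\Gamma$. The simplices are the chains of such lattices. The complex $\Delta_n$ is contractible of dimension $n$. For a symplectic basis $e_i,f_i$, the lattices
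$$\Gamma_j=\langle te_1,\dots,te_j,e_{j+1},\dots,e_n,f_1,\dots,f_n\rangle_\cO,\qquad0\leq j\leq n,$$
span a strict fundamental domain.

Let $\Delta'_n\subset\Delta_n$ consist of the simplices that do not have vertices of both types $0$ and $n$. The edges of type $\{0,n\}$ form one orbit. The link of $\Gamma_0\supset\Gamma_n$ is the Tits building of $\Gamma_0/\Gamma_n=k^n$, whose reduced homology is the Steinberg module $\St$ in degree $n-2$. Adding a self-dual lattice in a hyperbolic plane embeds $\Delta_{n-1}$ in $\Delta'_n$. We obtain a residue map
\begin{equation}\label{eqn:res}
H_d(\Sp_{2n}F,\Sp_{2n-2}F)\to H_d^{\Sp_{2n}F}(\Delta_n,\Delta'_n)\to H_{d-n}(\GL_n(k);\St).
\end{equation}
It vanishes on the image of $H_d(\Sp_{2n-2}(F)\times\SL_2(\cO))$, since this subgroup preserves the contractible subcomplex $\Delta_{n-1}\subset\Delta_n'$.

For the rest of the section, assume that $k\subset\cO$ and take rational coefficients. Consider the graded $E_\infty$-algebras
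$$\bG=\bigoplus_nC_*(\GL_n(k)),\qquad\bS=\bigoplus_nC_*(\Sp_{2n}(k)).$$
We may replace them by commutative differential graded algebras. The hyperbolic functor gives a map $\bG\to\bS$. Let $\sigma\in H_0(\bG_1)$ be the class of a point, and put $\bar\bG=\bG\otimes_{\Q[\sigma]}\Q$ and $\bar\bS=\bS\otimes_{\Q[\sigma]}\Q$. All tensor products are derived.

\begin{lemma}\label{lem:bar}
The complex $\Q\otimes_{\bar\bG}\Q$ is connective, and $H_{2n}((\Q\otimes_{\bar\bG}\Q)_n)\cong\mathcal H_n(k)$. The map $\bar\bS\otimes_{\bar\bG}\bar\bS\to\Q\otimes_{\bar\bG}\Q$ is surjective on $H_{2n}$ in genus $n$.
\end{lemma}

\begin{proof}
By \cite[Theorems A and B]{GKRW2}, the rational $E_\infty$-homology $H^{E_\infty}_{m,d}(\bG)$ in degrees $d<2m-1$ is spanned by $\sigma$. So $\bar\bG$ has a minimal model whose generators in genus $m$ have degree $\geq2m-1$. Those of degree $2m-1$ form $\mathcal G_m(k)$. The homology of $\Q\otimes_{\bar\bG}\Q$ is the free graded-commutative algebra on the suspensions of the generators. This proves the first assertion.

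The algebra $\bar\bS$ is connective by Theorem \ref{thm:stab}. Filter both of its copies by the submodules of genus $\geq i$. The fibre of the map in question is then filtered, finitely in each genus, with quotients
$$\bar\bS_i\otimes(\Q\otimes_{\bar\bG}\Q)\otimes\bar\bS_j,\qquad(i,j)\neq(0,0).$$
So the fibre is connective, and the second assertion follows.
\end{proof}

For a face $J=\{j_0<\dots<j_r\}$ of the fundamental domain, put
$$G_J=\Sp_{2j_0}(k)\times\GL_{j_1-j_0}(k)\times\dots\times\GL_{j_r-j_{r-1}}(k)\times\Sp_{2n-2j_r}(k).$$
We embed this group in $\Sp_{2n}(F)$ as follows. The first factor acts on the $k$-span of the $te_i,f_i$ with $i\leq j_0$. The general linear factors act hyperbolically on the successive blocks. The last factor acts on the $k$-span of the $e_i,f_i$ with $i>j_r$. Then $G_J$ fixes the face $J$, and $G_J\subset G_{J'}$ for $J'\subset J$. This gives a map from $Y_n=\operatorname{hocolim}_JBG_J$ to the Borel construction of $\Delta_n$.

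The chain complex of $Y_n$ is the genus $n$ part of the normalised bar construction for $\bS\otimes_\bG\bS$. The inclusion $\Delta_{n-1}\subset\Delta_n$ corresponds to multiplication by $\sigma$ on the right hand factor. Therefore
\begin{equation}\label{eqn:Y}
C_*(Y_n,Y_{n-1})\simeq(\bS\otimes_\bG\bar\bS)_n\simeq(\bar\bS\otimes_{\bar\bG}\bar\bS)_n.
\end{equation}

Let $Y'_n\subset Y_n$ be the part lying over the faces $J\not\supset\{0,n\}$. Then $C_*(Y_n,Y'_n)=(\Q\otimes_\bG\Q)_n$. The induced map
\begin{equation}\label{eqn:St}
H_d((\Q\otimes_\bG\Q)_n)\to H_{d-n}(\GL_n(k);\St\otimes\Q)
\end{equation}
is an isomorphism. Indeed, on the term indexed by $J$ it is induced by the inclusion of a Levi subgroup into a parabolic subgroup of $\GL_n(k)$. Such an inclusion is a homology isomorphism by Lemma \ref{lem:contracted}, applied one block at a time.

Define $\partial:A_n(F)\otimes\Q\to\mathcal H_n(k)$ as the composite of (\ref{eqn:res}), the inverse of (\ref{eqn:St}), and the map induced by $\bG\to\bar\bG$.

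We will use the following facts from \cite[Theorem 5.37]{S17} and \cite[proof of Theorem 7.2]{S22}. For a local ring $R$ with infinite residue field, there is a natural isomorphism $H_2(\SL_2R)\cong K_2^{MW}(R)$. Under it, the composite
\begin{equation}\label{eqn:mult}
H_2(\SL_2R)^{\otimes n}\to H_{2n}(\Sp_{2n}R)\to A_n(R)\stackrel{\eps}{\to}K^{MW}_{2n}(R)
\end{equation}
is the multiplication map, and this map is surjective.

\begin{theorem}\label{thm:resText}
The map $\partial$ is surjective for all $n\geq1$, and $(\eps,\partial)$ is surjective for all $n\geq2$.
\end{theorem}

\begin{proof}
By construction, the composite of $H_{2n}(Y_n,Y_{n-1})\to A_n(F)\otimes\Q$ with $\partial$ is induced by the augmentations $\bar\bS\to\Q$ in (\ref{eqn:Y}). It is surjective by Lemma \ref{lem:bar}.

Now let $n\geq2$. As a module over $K^{MW}_0(F)$, the group $K^{MW}_{2n}(F)$ is generated by the symbols $[u_1]\cdots[u_{2n}]$ and $[t][u_2]\cdots[u_{2n}]$ with $u_i\in\cO^*$; see \cite[\S3.2]{Mo}. So it is generated by the products of $K^{MW}_{2n-2}(F)$ with the image of $K_2^{MW}(\cO)$. By (\ref{eqn:mult}), it is then the image under $\eps$ of classes coming from $\Sp_{2n-2}(F)\times\SL_2(\cO)$. The residue (\ref{eqn:res}) vanishes on those classes. Hence $\eps\otimes\Q$ is surjective on $\ker\partial$, and the theorem follows.
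\end{proof}

\section{Optimality of the stability range}\label{sec:optimal}

This section contains the proof of Theorem \ref{thm:opt}.

Let $F$ be a field with a discrete valuation $v$, valuation ring $\cO$ and residue field $k$, which may now be finite. The building $\Delta_n$ is defined as before. Let $\Lambda$ be a field and $\chi:k^*\to\Lambda$ a homomorphism to its additive group. Composing the tame symbol with $\chi$ gives a class
$$\tau\in\Hom(K_2(F),\Lambda)=H^2(\SL(F);\Lambda).$$
For $t\in F^*$ and $a\in\cO^*$, let $z\in H_2(\SL_2F)$ correspond to $[t^2][a]\in K_2^{MW}(F)$. Let $z^n\in H_{2n}(\Sp_{2n}F)$ be its $n$-th power under block sum.

\begin{lemma}\label{lem:tau}
The class $\tau^n$ vanishes on $\Sp_{2n-2}(F)$, and
$$\langle\tau^n,z^n\rangle=\pm\,n!\,\big(2v(t)\chi(\bar a)\big)^n.$$
Moreover, $\eps(z^n)=0$ for $n\geq2$.
\end{lemma}

\begin{proof}
The class $\tau$ vanishes on $\SL(\cO)$, since that group is perfect and the tame symbol vanishes on $K_2(\cO)$. A vertex stabiliser for $\Delta_{n-1}$ preserves a lattice, so it is conjugate in $\SL(F)$ to a subgroup of $\SL(\cO)$.

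The Borel construction of $\Delta_{n-1}$ is a model for $B\Sp_{2n-2}(F)$. It is covered by $n$ open sets, the preimages of the open stars of the vertices of the fundamental domain. Each of them is equivalent to the classifying space of a vertex stabiliser. As $\tau$ vanishes on each of these sets, $\tau^n=0$.

Since $\SL_2(F)$ is perfect, the restriction of $\tau$ to $\SL_2(F)^n$ is the sum of its pull-backs from the $n$ factors. So $\langle\tau^n,z^n\rangle=n!\langle\tau,z\rangle^n$. The image of $z$ in $K_2(F)$ is $\pm\{t^2,a\}$, which gives the formula.

For the last claim, put $h=1+\langle-1\rangle\in K_0^{MW}(F)$. The standard relations \cite[\S3.1]{Mo} give $[x][x]=[x][-1]$ and $[x^2]=h[x]$. Hence
$$[t^2][t^2]=h[t][-1]=[t][1]=0.$$
By graded commutativity and (\ref{eqn:mult}), we get $\eps(z^n)=([t^2][a])^n=0$ for $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
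The cokernel of $H_{2n}(\Sp_{2n-2}F)\to H_{2n}(\Sp_{2n}F)$ embeds in $A_n(F)$. For (1), it therefore suffices to choose $t$ and $a$ such that $z^n$ is non-zero in this cokernel.

Let $F$ be a global field. Choose an odd prime $\ell>n$ different from the characteristic. By Chebotarev's theorem, there is a finite place whose residue field $k$ contains a primitive $\ell$-th root of unity. Take $\Lambda=\mathbb F_\ell$, a non-zero $\chi$, a uniformiser $t$, and a unit $a$ with $\chi(\bar a)\neq0$. Lemma \ref{lem:tau} gives the claim.

Now assume that $F$ is not algebraic over a finite or global field. Then $F$ contains a global field $k_0$ and an element $t$ transcendental over $k_0$. Choose $a\in k_0^*$ of infinite order. Every finitely generated subfield $F'\supset k_0(t)$ of $F$ has a discrete valuation that is trivial on $k_0$ and satisfies $v(t)>0$. Take $\Lambda=\Q$ and a homomorphism $\chi$ with $\chi(\bar a)=1$. By Lemma \ref{lem:tau}, no non-zero multiple of $z^n$ comes from $\Sp_{2n-2}(F')$. Homology commutes with filtered colimits, so $z^n$ has infinite order in the cokernel for $F$. This proves (1), and the ``only if'' part of (2).

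It remains to prove the ``if'' part of (2). Since $\eps$ is surjective, it is enough to bound the dimension of $A_n(F)\otimes\Q$. If $F$ is algebraic over a finite field, the groups $\Sp_{2n}(F)$ are locally finite and $A_n(F)\otimes\Q=0$. Otherwise, a colimit argument reduces us to global fields. For a global function field, the rational homology of $\Sp_{2n}(F)$ vanishes in positive degrees by Harder's theorem \cite{Ha}, and again $A_n(F)\otimes\Q=0$.

Let $F$ be a number field with $r_1$ real places. By Borel and Yang \cite{BY}, $H^*(\Sp_{2n}F;\mathbb R)$ is the continuous cohomology of $\Sp_{2n}(F\otimes\mathbb R)$. A real place contributes the cohomology of the Lagrangian Grassmannian, generated by Chern classes $c_1,\dots,c_n$. A complex place contributes an exterior algebra on classes of degrees $3,7,\dots,4n-1$. Restriction to $\Sp_{2n-2}$ is surjective. Its kernel is generated by the $r_1$ classes $c_n$, of degree $2n$, and by the classes of degree $4n-1>2n$. Hence $\dim A_n(F)\otimes\Q=r_1$. The signatures at the real places show that $\dim K^{MW}_{2n}(F)\otimes\Q\geq r_1$. So $\eps\otimes\Q$ is an isomorphism.
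\end{proof}

\begin{remark}
The class $z$ lifts to any local ring $R$ with residue field $F$. So the stability range of \cite{S22} is optimal for every $n$ and every local ring whose residue field is as in Theorem \ref{thm:opt}(1).
\end{remark}

\end{document}
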